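\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ot}{\otimes}
\newcommand{\otr}{\otimes_R}
\newcommand{\va}{\varepsilon}
\newcommand{\cC}{\mathfrak C}
\newcommand{\cD}{\mathfrak D}
\newcommand{\cN}{\mathfrak N}
\newcommand{\fF}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\db}{\mathrm{db}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\comod}{\mbox{\sffamily comod-}}
\newcommand{\Bimod}{\mbox{\sffamily -Bimod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
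\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Coend}{Coend}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Faithful flatness and Tannaka-Krein duality]
{Faithful flatness and Tannaka-Krein duality for Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an algebra over a perfect field, not necessarily commutative, which
satisfies the rank condition. We show that tensor categories with a fiber
functor to $R$-bimodules correspond exactly to Hopf algebroids that are
faithfully flat over $R^\op\ot R$. No finiteness is assumed on either side.
Over an arbitrary field we find the flatness condition that replaces this one.
Examples show that neither hypothesis can be dropped. One of them is a tensor
category whose extension of scalars and whose Deligne square are not rigid.
\end{abstract}
\maketitle

\section*{Introduction}

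Tannaka-Krein duality is most useful when the algebraic objects it produces can
be recognized without looking at their representations. The model is Deligne's
theorem \cite[1.12]{De90}. A commutative Hopf algebroid over a commutative
$k$-algebra $R\neq 0$ comes from a symmetric tensor category with a fiber
functor if and only if it is faithfully flat over $R\ot_kR$. All finiteness
properties of the category, and the projectivity of the comodules, are
conclusions of this theory; see also El Kaoutit \cite{EK}.

In the non-commutative versions some of these conclusions have become
hypotheses. Brugui\`eres \cite{Br} treated quantum groupoids over a commutative
base. Over a perfect field he obtained those which are both projective and
faithfully flat over $R\ot_kR$. Ph\`ung H\^o Hai \cite[Thm.~2.2.6]{Hai} allowed
any base algebra $R$, with fiber functors taking values in $R$-bimodules. His
categories are assumed to be locally finite, and his Hopf algebroids to be
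semi-transitive. The latter means four conditions on the comodules. In the
remark following his theorem he points out that one of them is unnatural and
that a good criterion for reconstructibility is missing. Szlach\'anyi \cite{Sz}
and Sch\"appi \cite{Sc} later extended the duality to categories that need not
be abelian. There too, reconstructibility is expressed through the existence of
enough finitely generated projective comodules.

Our main result, Theorem \ref{main}, gives a criterion which involves only the
$R$-bimodule underlying the Hopf algebroid $H$. We assume that $R$ satisfies the
rank condition, that is, $R^n$ is never generated by fewer than $n$ elements.
This covers all non-zero commutative algebras and noetherian algebras, as well
as free algebras and group algebras. If $k$ is perfect, then $H$ comes from a
tensor category if and only if it is faithfully flat over $R^\op\ot_kR$. Local
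finiteness, semi-transitivity and projectivity all follow. If $k$ is arbitrary,
the criterion is that $W\otr H\otr V$ be exact and faithful in each variable,
and that the coinvariants of $R$ reduce to $k$. With no assumption on $R$, we
show that the four conditions of Hai reduce to the first one, together with the
finite dimensionality of the coinvariants (Theorem \ref{axioms}).

In the commutative case one can pass to a residue field of $R$. This is not
possible here, because bimodules cannot be transported monoidally along a ring
homomorphism. We use instead a bound for the length of a comodule (Proposition
\ref{length}), obtained before any comodule is known to have a dual.

Two examples show that the hypotheses are needed. The first adapts a category
of Deligne and concerns the rank condition. The second shows that, in contrast
with the commutative case, flatness over $R^\op\ot_kR$ can fail over every
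imperfect field (Theorem \ref{imperfect}). It has a further consequence.
Coulembier, Etingof, Ostrik and Pauwels \cite{CEOP} asked whether extensions of
scalars and Deligne products of tensor categories are always tensor categories;
the problem is still listed as open in \cite{CS}. Corollary \ref{scalars}
answers both questions in the negative. We say nothing about their versions for
symmetric categories.

Section 1 studies comodules under flatness assumptions on $H$. Section 2
contains the duality theorem and the two examples.

\section{Flat Hopf algebroids and their comodules}

Subsection \ref{conv} collects known facts, taken from \cite[Section 1]{Hai}.
Subsections \ref{flatness} and \ref{galois} adapt standard arguments on Hopf
modules. The essential new step is in Subsection \ref{bound}.

\subsection{Hopf algebroids}\label{conv}
Throughout, $k$ is a field, $R$ is a non-zero $k$-algebra and
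$R^e:=R^\op\ot_kR$. Categories and functors are $k$-linear, $k$ acts centrally
on bimodules, and monoidal functors are strong. We write f.g.\ for finitely
generated.

Bialgebroids are understood as in \cite[1.6]{Hai}. Thus an $R$-bialgebroid $H$
is a $k$-algebra with an anti-homomorphism $s:R\to H$ and a homomorphism
$t:R\to H$ whose images commute. We regard $H$ as an $R$-bimodule, or a right
$R^e$-module, by
\begin{equation}\label{bimod} r\cdot h\cdot r'=h\,s(r)\,t(r').\end{equation}
This bimodule is an $R$-coring, with counit $\va$ and coproduct
$\Delta(h)=h_{(1)}\ot h_{(2)}$ (summation understood). The coproduct is
multiplicative, and
$$\Delta s(r)=s(r)\ot1,\qquad \Delta t(r)=1\ot t(r),\qquad \va(1)=1.$$

Comodules are right comodules unless stated otherwise, with coaction
$\delta(m)=m_{(0)}\ot m_{(1)}$. When we call a comodule flat, projective or
f.g., we refer to its right $R$-module structure. The category of f.g.\
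comodules is denoted by $\comod H$. Every comodule has a natural left action of
$R$, preserved by all comodule maps, for which
\begin{equation}\label{left}\delta(rmr')=m_{(0)}\ot t(r)m_{(1)}t(r').
\end{equation}
The comodules form a monoidal category under $\otr$. The coaction on a tensor
product is $m\ot n\mapsto m_{(0)}\ot n_{(0)}\ot m_{(1)}n_{(1)}$, and the unit
object is $R$, with $\delta(r)=1\ot t(r)$. Comodule maps $R\to M$ correspond to
\emph{coinvariants}, that is, to elements $m$ with $\delta(m)=m\ot1$. In
particular the endomorphism algebra of the unit object is
$$Z(H):=\{r\in R\mid s(r)=t(r)\}.$$

The forgetful functor to right $R$-modules has the right adjoint
$G(W):=W\otr H$. The coaction $M\to G(M)$ is a comodule map, and $\id\ot\va$
splits it as a map of right modules. We put $B:=G(R)$. So $B$ is $H$ with the
coaction $\Delta$. By \eqref{left} its bimodule structure is $t(r)ht(r')$, which
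is not the one in \eqref{bimod}; this is why we use a separate letter.

As in \cite[Thm.~2.2.6]{Hai}, a \emph{Hopf algebroid} will always have both an
antipode and an opposite antipode. We use them only through the following two
facts \cite[Prop.~1.8.2 and Lemma 1.9.1]{Hai}.
\begin{enumerate}
\item[(H1)] A f.g.\ projective comodule $X$ has a left dual in the category of
comodules. Its underlying bimodule is $X^*=\Hom_R(X,R)$, with the usual maps
$\ev:X^*\otr X\to R$ and $\db:R\to X\otr X^*$.
\item[(H2)] The map $\gamma:B\otr B\to H\otr H$,
$h\ot g\mapsto g_{(1)}\ot hg_{(2)}$, is bijective.
\end{enumerate}
From now on $H$ is a Hopf algebroid over $R$.

\subsection{Flatness conditions}\label{flatness}
Let $W$ range over right and $V$ over left $R$-modules.

\begin{dfn} $H$ is \emph{separately flat} if the functor
$(W,V)\mapsto W\otr H\otr V$ is exact in each variable. It is \emph{separately
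faithfully flat} if, in addition, $W\otr H\otr V\neq0$ whenever $W\neq0$ and
$V\ne0$.
\end{dfn}

We have
\begin{equation}\label{sep} W\otr H\otr V\cong H\ot_{R^e}(W\ot_kV).
\end{equation}
Hence, if $H$ is (faithfully) flat over $R^e$, it is separately (faithfully)
flat.

\begin{lem}\label{flat} $H$ is separately flat if and only if every comodule is
flat.\end{lem}
\begin{proof} If $H$ is separately flat, then $G(M)$ is flat, and so is its
direct summand $M$.

Conversely, suppose that all comodules are flat. Applied to $G(W)$, this gives
exactness in $V$. Let $g:M\to N$ be a comodule map. Its cokernel is a comodule,
hence flat. So $\Img g$ is pure in $N$ and flat, and therefore $\Ker g$ is pure
in $M$. Thus tensor products preserve this kernel, and it is a subcomodule.
Take $g=G(i)$, with $i:W'\to W$ injective. The inclusion $\Ker g\to G(W')$
corresponds by adjunction to a module map $j:\Ker g\to W'$ with $ij=0$. Hence
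$j=0$ and $\Ker g=0$. So $G$ is exact. A short exact sequence of flat modules
stays exact under $-\otr V$, which gives exactness in $W$.
\end{proof}

Let $H$ be separately flat. Then it is flat as a left $R$-module. So the
comodules form a Grothendieck category, whose kernels and colimits are those of
the underlying modules \cite[\S18]{BW}. By the lemma every subcomodule is a pure
right submodule, and the tensor product of comodules is exact in both variables.
In particular, for subcomodules $Y'\subset Y$ and $M'\subset M$ we have
\begin{equation}\label{cap}(Y'\otr M)\cap(Y\otr M')=Y'\otr M'
\quad\text{in } Y\otr M,\end{equation}
because $Y'\otr(M/M')\to Y\otr(M/M')$ is injective.

\subsection{The Galois map}\label{galois}
For a comodule $M$ define
$$\Gamma_M:B\otr M\longrightarrow G(M),\qquad h\ot m\longmapsto
m_{(0)}\ot hm_{(1)}.$$
By \eqref{left} this map is well defined and right $R$-linear. It is natural in
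$M$. It is a comodule map because $\Delta$ is multiplicative.

\begin{lem}\label{gamma} If $H$ is separately flat, then $\Gamma_M$ is bijective
for all $M$.\end{lem}
\begin{proof} The source and the target of $\Gamma_{G(W)}$ are right exact
functors of $W$ which preserve direct sums. Since $\Gamma_{G(R)}=\gamma$, the
map $\Gamma_{G(W)}$ is bijective for all $W$ by (H2). Any $M$ fits into an exact
sequence of comodules $0\to M\to G(M)\to G(G(M)/M)$, and the source and the
target of $\Gamma_M$ are exact in $M$.
\end{proof}

Under the same assumption we put
$$\kappa(m):=\Gamma_M^{-1}(m\ot1)\in B\otr M,\qquad m\in M.$$
The map $\kappa$ is additive, injective and natural in $M$. Its values are
coinvariants, since $m\ot1$ is a coinvariant of $G(M)$. For $r\in R$ let
$\ell_r:B\to B$ be the comodule map $h\mapsto s(r)h$. Then
\begin{equation}\label{kappa}\kappa(mr)=(\ell_r\ot\id)\kappa(m),\end{equation}
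because $\Gamma_M$ sends the right-hand side to $m\ot s(r)=mr\ot1$.

\begin{cor}\label{simple} If $H$ is separately faithfully flat, then $R$ is a
simple comodule.\end{cor}
\begin{proof} A subcomodule $I\subset R$ is a two-sided ideal, and $M:=R/I$ is
flat. The map $M\otr I\to M$ is both injective and zero. Hence
$M\otr H\otr I\cong B\otr M\otr I=0$, so that $M=0$ or $I=0$.
\end{proof}

\subsection{A bound for the length}\label{bound}
The algebra $R$ satisfies the \emph{rank condition} if a surjection of right
modules $R^m\to R^n$ exists only when $m\geq n$. This holds as soon as $R$ has a
homomorphism to a non-zero ring which is commutative, one-sided noetherian or,
more generally, stably finite \cite[\S1]{Lam}.

\begin{dfn} A subcomodule $N\subset M$ is \emph{bounded} if it is contained in a
f.g.\ right $R$-submodule of $M$.\end{dfn}

\begin{lem}\label{bounded} If $H$ is separately flat, then every comodule is the
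directed union of its bounded subcomodules.\end{lem}
\begin{proof} Given $m\in M$, choose a f.g.\ right submodule $W\subset M$ with
$\delta(m)\in G(W)\subset G(M)$. Then $\delta^{-1}(G(W))$ is a subcomodule
containing $m$. Applying $\id\ot\va$ shows that it lies in $W$. Finally, a sum
of two bounded subcomodules is bounded.
\end{proof}

If $N$ has a dual, each composition factor of $N$ contributes a copy of the unit
object to $N^*\otr N$. In the next proof a bounded subcomodule of $B^d$ takes
the place of the dual.

\begin{pro}\label{length} Let $R$ satisfy the rank condition and let $H$ be
separately faithfully flat. Then every bounded subcomodule has finite length.
\end{pro}
\begin{proof} Let $N$ be a subcomodule of $M$ contained in $m_1R+\dots+m_dR$.
Put
$$\xi:=(\kappa(m_1),\dots,\kappa(m_d))\in B^d\otr M.$$
By Lemma \ref{bounded} there are a subcomodule $Y\subset B^d$ and elements
$y_1,\dots,y_c\in B^d$ such that $\xi\in Y\otr M$ and
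$Y\subset y_1R+\dots+y_cR$. Since $N$ is stable under the left action of $R$,
\begin{equation}\label{small}Y\otr N\ \subset\ \sum_{l,i}(y_l\ot m_i)R
\ \subset\ B^d\otr M.\end{equation}
Let $0=N_0\subsetneq N_1\subsetneq\dots\subsetneq N_n\subset N$ be a chain of
subcomodules. We show that $n\leq cd$.

Choose $x_j\in N_j\setminus N_{j-1}$ and write $x_j=\sum_im_ir_{ij}$. Consider
the comodule map
$$\rho_j:B^d\to B,\qquad (b_i)_i\mapsto\sum_i s(r_{ij})b_i,$$
and put $Y_j:=\rho_j(Y)$. By \eqref{kappa} we have
$\kappa(x_j)=(\rho_j\ot\id)\xi\in Y_j\otr M$. By naturality $\kappa(x_j)$ also
lies in $B\otr N_j$. So it lies in $Y_j\otr N_j$, by \eqref{cap}. Its image in
$$Y_j\otr(N_j/N_{j-1})\subset B\otr(N_j/N_{j-1})$$
is $\kappa(x_j+N_{j-1})$, a non-zero coinvariant. By Corollary \ref{simple}, $R$
embeds in $Y_j\otr(N_j/N_{j-1})$, which is a quotient of $Y\otr(N_j/N_{j-1})$.
Hence there are subcomodules
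$$Y\otr N_{j-1}\subset U'_j\subset U_j\subset Y\otr N_j
\qquad\text{with}\qquad U_j/U'_j\cong R.$$

Let $z_j\in U_j$ lift $1\in R$. Let $\zeta:R^n\to B^d\otr M$ be the right module
map sending the $j$-th basis vector to $z_j$. We claim that $\zeta\otr\id_V$ is
injective for every left module $V$. Indeed, take $v_1,\dots,v_n\in V$, not all
zero, and let $j$ be the largest index with $v_j\ne0$. By purity, $U_j\otr V$ is
a subspace of $B^d\otr M\otr V$. The element $\sum_iz_i\ot v_i$ belongs to this
subspace, and its image in $(U_j/U_j')\otr V=V$ is $v_j\neq0$.

By \eqref{small}, $\zeta$ factors through a module map $\zeta':R^n\to R^{cd}$.
Then $\zeta'\otr\id_V$ is also injective for all $V$. So $\Coker\zeta'$ is flat
and finitely presented, hence projective. Therefore $\zeta'$ splits, $R^n$ is a
quotient of $R^{cd}$, and $n\leq cd$.
\end{proof}

We can now pass from flatness to projectivity, in the way familiar from the work
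of Masuoka and Wigner \cite{MW} on Hopf modules.

\begin{thm}\label{proj} Let $R$ satisfy the rank condition and let $H$ be
separately faithfully flat. Then every comodule is projective over $R$.
\end{thm}
\begin{proof} By Lemma \ref{bounded} and Proposition \ref{length}, every
comodule is the directed union of subcomodules of finite length. So the category
of comodules is locally noetherian. A simple comodule $X$ is therefore a
finitely presented object of it, that is, $\Hom^H(X,-)$ preserves filtered
colimits \cite[Ch.~V, \S\S3--4]{St}. Then so does
$\Hom_R(X,-)\cong\Hom^H(X,G(-))$. Hence $X$ is a finitely presented $R$-module.
Being flat, it is projective.

An arbitrary comodule has a continuous well-ordered filtration with simple
quotients. As an $R$-module it is the direct sum of these quotients.
\end{proof}

\subsection{Dual comodules}
In this subsection $R$ is arbitrary.

\begin{pro}\label{duals} Assume that every comodule is projective over $R$.
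Then:
\begin{enumerate}
\item every comodule is the directed union of its f.g.\ subcomodules;
\item $\comod H$ is an abelian rigid monoidal category whose objects have finite
length;
\item a comodule is f.g.\ projective as a right module if and only if it is
f.g.\ projective as a left module;
\item the comodule $R$ is semisimple.
\end{enumerate}
\end{pro}
\begin{proof} By Lemma \ref{flat}, $H$ is separately flat. Every subcomodule
$N\subset M$ is a direct summand as a right module. If $N$ lies in a f.g.\
submodule $W$, a projection $M\to N$ maps $W$ onto $N$. So bounded subcomodules
are f.g., and Lemma \ref{bounded} gives (i). It also follows that $\comod H$ is
abelian and that its objects are noetherian. It is clearly closed under $\otr$.

By (i), a comodule which is f.g.\ as a left module belongs to $\comod H$. This
applies to the left dual $X^*$ of $X\in\comod H$, given by (H1). Thus
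$X\mapsto X^*$ is a contravariant endofunctor of $\comod H$. Like any duality
functor it is fully faithful. It is exact, since short exact sequences split
over $R$. We show that it is essentially surjective.

Let $X\in\comod H$ have generators $m_1,\dots,m_d$. By (i) the coinvariant
$\xi=(\kappa(m_i))_i$ lies in $Y\otr X$ for some f.g.\ subcomodule
$Y\subset B^d$. As a morphism $R\to Y\otr X$, it equals $(\id\ot g)\db_Y$ for a
comodule map $g:Y^*\to X$. Hence $\kappa(m_i)\in B\otr\Img g$. So $\kappa$
vanishes on the classes of the $m_i$ in $\Coker g$. Since $\kappa$ is injective,
$g$ is onto. Repeating this for $\Ker g$, we get an exact sequence
$$Y_1^*\to Y^*\to X\to0.$$
The first map is $f^*$ for some $f:Y\to Y_1$, and then $X\cong(\Ker f)^*$.

Consequently every object of $\comod H$ has a right dual and is f.g.\ projective
as a left module. Moreover $\comod H$ is equivalent to its opposite category, so
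its objects are also artinian. This proves (ii) and (iii).

Finally, let $I\subset R$ be a subcomodule. By (iii), $R/I$ is projective on
both sides. So $I=eR=Re'$ for idempotents $e,e'$, and $e=ee'=e'$. The map
$\Gamma_R$ is the identity of $H$. By naturality and Lemma \ref{gamma} it
identifies $B\otr I=Ht(e)$ with $G(I)=Hs(e)$. Commuting idempotents which
generate the same left ideal are equal. Thus $e\in Z(H)$, and $r\mapsto er$ is a
comodule projection of $R$ onto $I$.
\end{proof}

\section{The duality theorem}

\subsection{Semi-transitive Hopf algebroids}
We first state the known results that we use. An abelian category is
\emph{locally finite} if its objects have finite length and its Hom-spaces have
finite dimension. Let $\fF$ be a functor from a small category $\cC$ to f.g.\
projective right $R$-modules. The $R$-coring $\Coend(\fF)$ is the quotient of
$\bigoplus_X\fF(X)^*\ot_k\fF(X)$ by the relations
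$\fF(f)^*\eta\ot x=\eta\ot\fF(f)x$.

Following \cite{Br,Hai}, a coring is \emph{semi-transitive} if
\begin{enumerate}
\item[(S1)] all its comodules are projective over $R$;
\item[(S2)] all its comodules are directed unions of f.g.\ subcomodules;
\item[(S3)] its f.g.\ comodules form a locally finite category.
\end{enumerate}
A Hopf algebroid is \emph{semi-transitive} if, in addition,
\begin{enumerate}
\item[(S4)] a comodule is f.g.\ projective as a right module exactly when it is
so as a left module.
\end{enumerate}

\begin{thm}[{Deligne, Brugui\`eres, Hai; \cite[2.1.2, 2.2.4, 2.2.6]{Hai}}]
\label{known} Let $\cC$ be a small category.
\begin{enumerate}
\item Let $\cC$ be abelian and locally finite, and let $\fF$ be an exact
faithful functor to right $R$-modules with f.g.\ projective values. Then
$L=\Coend(\fF)$ is a semi-transitive coring, and $\fF$ induces an equivalence
$\cC\simeq\comod L$.
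\item Let $\cC$ be rigid monoidal and $\fF:\cC\to R\Bimod$ monoidal. Then
$\Coend(\fF)$ is a Hopf algebroid, and $\fF$ lifts to a monoidal functor to its
comodules. If the assumptions of {\rm(i)} also hold, this Hopf algebroid is
semi-transitive.
\item A semi-transitive Hopf algebroid $H$ is isomorphic to the $\Coend$ of the
forgetful functor on $\comod H$.
\end{enumerate}
\end{thm}

Most of the conditions (S1)--(S4) are redundant.

\begin{thm}\label{axioms} Let $R$ be arbitrary. A Hopf algebroid $H$ over $R$ is
semi-transitive if and only if it satisfies {\rm(S1)} and $\dim_kZ(H)<\infty$.
\end{thm}
\begin{proof} Necessity is clear. Conversely, Proposition \ref{duals} gives
(S2), (S4) and the finiteness of lengths. If $X$ is simple, then $\Hom^H(R,X)$
is zero or, by Proposition \ref{duals}(iv), $X$ is a direct summand of $R$. In
both cases $\dim\Hom^H(R,X)\le\dim Z(H)$. By induction on the length,
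$\Hom^H(R,X)$ is finite-dimensional for every $X\in\comod H$. It remains to use
$\Hom^H(X,Y)\cong\Hom^H(R,Y\otr X^*)$.
\end{proof}

We turn to the structure of $H$ over $R^e$. For a commutative base and a perfect
field, the next statement goes back to Brugui\`eres \cite{Br}.

\begin{pro}\label{env} Let $R$ be arbitrary and let $H$ be semi-transitive with
$Z(H)=k$. Assume that $k$ is perfect or that $H$ is flat over $R^e$. Then the
map $R^e\to H$ is injective, and its cokernel is a projective $R^e$-module.
\end{pro}
\begin{proof} For $X\in\comod H$ the left module $\Hom_R(X,R)$ is a left
$H$-comodule \cite[Lemma 1.4.2]{Hai}, which we denote by $X^\vee$. Regard
$X\mapsto X^\vee$ as a functor from $(\comod H)^\op$ to right $R^\op$-modules.
It is exact and faithful. Its $\Coend$ has the same generators and relations as
that of the forgetful functor, so it is the co-opposite coring of $H$. By
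Theorem \ref{known}(i), $X\mapsto X^\vee$ is an anti-equivalence onto the f.g.\
left comodules, and every left comodule is a union of f.g.\ ones. In particular
$X^\vee$ is simple if $X$ is.

As $H$ is flat on both sides, the $H$-bicomodules form an abelian category with
an exact forgetful functor to $R^e$-modules. Let $X,Y\in\comod H$ be simple. The
bicomodule $P:=X^\vee\ot_kY$ is f.g.\ projective over $R^e$. The algebra
$D:=D_1\ot_kD_2$ acts on it, where $D_1=\End(X^\vee)$ and $D_2=\End(Y)$ are the
finite-dimensional division algebras of comodule endomorphisms. We claim that
every subbicomodule $N\subset P$ satisfies
\begin{equation}\label{ideal}N=\sum_{d\in I}d(P),\qquad\text{where }
I:=\{d\in D\mid d(P)\subset N\}.\end{equation}

Indeed, as a right comodule $P$ is a direct sum of copies of $Y$. So $N$ is the
sum of the images of the elements of
$$N':=\Hom^H(Y,N)\subset\Hom^H(Y,P)=X^\vee\ot_kD_2.$$
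Evaluation at an element of $Y$ is a left comodule map $X^\vee\ot_kD_2\to P$.
The space $N'$ is the intersection of the preimages of $N$ under the evaluations
at finitely many generators of $Y$. Hence $N'$ is a left subcomodule of a finite
direct sum of copies of $X^\vee$. It is therefore a sum of images of left
comodule maps $X^\vee\to X^\vee\ot_kD_2$. These maps are given by the elements
of $D$, and those with image in $N'$ belong to $I$. This proves \eqref{ideal}.

The set $I$ is a right ideal of $D$. So $P$ has finite length, and $N$ is f.g.\
over $R^e$. We show that $P/N$ is projective over $R^e$. If $k$ is perfect, then
$D$ is semisimple, $I=eD$ for an idempotent $e$, and $N=e(P)$ is a direct
summand. Suppose instead that $H$ is flat over $R^e$, hence a filtered colimit
of free modules. For any bicomodule $Q$, the bimodule $H\otr Q\otr H$ is then a
filtered colimit of direct sums of copies of $R\ot_kQ\ot_kR$, so it is flat. The
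coactions and the counit make $Q$ a direct summand of it. Thus $P/N$ is flat and
finitely presented, hence projective.

It follows that the composition factors of $P$ are projective over $R^e$. For
any $X\in\comod H$, the bicomodule $X^\vee\ot_kX$ has a finite filtration with
quotients of the form $P$. By Theorem \ref{known}(iii), $H$ is a quotient of the
direct sum of the bicomodules $X^\vee\ot_kX$. Hence every quotient bicomodule of
$H$ has a continuous well-ordered filtration whose successive quotients are
projective over $R^e$, and so is itself projective over $R^e$.

Finally, $R$ is a simple comodule by Proposition \ref{duals}(iv). For $X=Y=R$ we
have $D=k$, so the bicomodule $R^\vee\ot_kR=R^e$ is simple by \eqref{ideal}. Its
map to $H$ is non-zero, hence injective.
\end{proof}

\subsection{Tannaka-Krein duality for tensor categories}
As in \cite{CEOP}, a \emph{tensor category} is an essentially small abelian
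rigid monoidal category whose unit object $\mathbf1$ has $\End(\mathbf1)=k$.
Neither a braiding nor a finiteness condition is required. The tensor product
and the duality functors of such a category are exact, and $\mathbf 1$ is simple
(\cite[Prop.~1.17]{DM}, \cite[\S1.1]{CEOP}). A \emph{fiber functor} over $R$ is
an exact monoidal functor to $R\Bimod$. Its values have duals, so they are f.g.\
projective right modules.

\begin{lem}\label{finite} A fiber functor $\fF$ on a tensor category $\cC$ is
faithful. If $R$ satisfies the rank condition, then $\cC$ is locally finite.
\end{lem}
\begin{proof} For $Q\neq0$ the evaluation $Q^*\ot Q\to\mathbf1$ is non-zero,
hence an epimorphism. So $\fF(Q^*\ot Q)$ maps onto $R$, and $\fF(Q)\neq0$. Being
exact, $\fF$ is faithful.

Let $X$ have a filtration with non-zero quotients $Q_1,\dots,Q_n$. Then
$X^*\ot X$ has a filtration with quotients $Q_i^*\ot Q_j$. By projectivity, the
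right module $\fF(X^*\ot X)$ is the direct sum of the $\fF(Q_i^*\ot Q_j)$, so it
maps onto $R^n$. Under the rank condition, $n$ is at most the number of
generators of this module. Thus $X$ has finite length. The dimension of
$\Hom(X,Y)\cong\Hom(\mathbf1,Y\ot X^*)$ is at most the length of $Y\ot X^*$.
\end{proof}

\begin{thm}\label{main} Let $k$ be a field, $R$ a $k$-algebra satisfying the
rank condition, and $H$ a Hopf algebroid over $R$. The following conditions are
equivalent:
\begin{enumerate}
\item $H\cong\Coend(\fF)$ for a fiber functor $\fF$ on a tensor category $\cC$;
\item $H$ is semi-transitive and $Z(H)=k$;
\item $H$ is separately faithfully flat and $Z(H)=k$.
\end{enumerate}
In {\rm(i)} the category $\cC$ is necessarily locally finite, and $\fF$ induces
a monoidal equivalence $\cC\simeq\comod H$. The following two conditions are
also equivalent, and they imply the previous ones:
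\begin{enumerate}
\item[(iv)] $H$ is faithfully flat over $R^e$;
\item[(v)] $H$ is a projective generator over $R^e$.
\end{enumerate}
If $k$ is perfect, all five conditions are equivalent.
\end{thm}
\begin{proof} Assume (i). By Lemma \ref{finite}, parts (i) and (ii) of Theorem
\ref{known} apply. They give the monoidal equivalence and the semi-transitivity
of $H$. Moreover $Z(H)=\End(\mathbf1)=k$. So (ii) holds. Conversely, under (ii)
the category $\comod H$ is a tensor category by Proposition \ref{duals}, and (i)
follows from Theorem \ref{known}(iii).

Assume (ii). By Lemma \ref{flat}, $H$ is separately flat. Let $W\neq0$ and
$V\neq0$. The comodule $G(W)$ is non-zero, as it maps onto $W$. So it contains a
non-zero $X\in\comod H$. The evaluation $X^*\otr X\to R$ is onto, whence
$X\otr V\neq0$. By purity $X\otr V$ embeds in $W\otr H\otr V$. This gives (iii).
That (iii) implies (ii) follows from Theorems \ref{proj} and \ref{axioms}.

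Clearly (v) implies (iv). Assume (iv). By \eqref{sep}, $H$ is separately
faithfully flat. The ring map $R^e\to H$ is injective, so an element $r\in Z(H)$
satisfies $r\ot1=1\ot r$ in $R^e$, and lies in $k$. Thus (iii) holds, and with
it (ii). By Proposition \ref{env}, $H$ is the direct sum of $R^e$ and a
projective module, which gives (v). If $k$ is perfect, the same proposition
shows that (ii) implies (v).
\end{proof}

\begin{rem} Over a perfect field, (ii) and (v) are equivalent for every $R$. One
direction is Proposition \ref{env}. If (v) holds, then $Z(H)=k$ as above. Also,
the right module $G(M)$ is a direct summand of a direct sum of copies of the
free module $M\ot_kR$. So (S1) holds and Theorem \ref{axioms} applies.
\end{rem}

\subsection{An example without the rank condition}
The category used here is due to Deligne \cite[2.19]{De90}. The fiber functor
is a simple instance of the embeddings studied in \cite{Hai2}.

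\begin{pro} Let $k$ have characteristic $0$. There are a $k$-algebra $R$ and a
Hopf algebroid over $R$ which satisfies conditions {\rm(i)} and {\rm(iv)} of
Theorem \ref{main}, but neither {\rm(ii)} nor {\rm(v)}.\end{pro}
\begin{proof} Let $\cC_n=\mathrm{Rep}(GL_{1/2-n})$ be the free pseudo-abelian
rigid symmetric monoidal category on an object $V_n$ of dimension $1/2-n$. It is
a semisimple locally finite tensor category \cite[\S10]{De07}. Its universal
property gives a monoidal functor $\cC_n\to\cC_{n+1}$ with
$V_n\mapsto V_{n+1}\oplus\mathbf1$. The colimit $\cC$ is a tensor category. All
its short exact sequences split, and it has countably many isomorphism classes
of objects.

Choose one object in each class, and let $J\in\mathrm{Ind}\,\cC$ be the direct
sum of countably infinitely many copies of each of them. For $X\in\cC$, the
object $J\ot X$ is a countable direct sum of objects of $\cC$, hence a direct
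summand of $J$. Put $R:=\End(J)$ and $\fF(X):=\Hom(J,J\ot X)$, with the bimodule
structure $rfr'=(r\ot\id)\circ f\circ r'$. The map
$$\Hom(J,P)\otr\fF(Y)\to\Hom(J,P\ot Y),\qquad f\ot g\mapsto(f\ot\id_Y)\circ g,$$
is bijective for $P=J$, hence for $P=J\ot X$. This makes $\fF$ monoidal. It is
exact because it is additive.

Now $H:=\Coend(\fF)$ is the colimit of the $H_n:=\Coend(\fF|_{\cC_n})$. By
Theorem \ref{known} and Proposition \ref{env}, each map $R^e\to H_n$ is
injective with projective cokernel. So $R^e\to H$ is injective with flat
cokernel, and $H$ is faithfully flat. But the f.g.\ comodule $\fF(V_0)$ has
$R^n$ as a direct summand for every $n$. So (ii) fails, and (v) fails by the
remark above.
\end{proof}

\subsection{An example over an imperfect field}
Let $k$ be imperfect of characteristic $p$, and let $K=k(\alpha)$ with
$\alpha\notin k$ and $\alpha^p\in k$. The finite-dimensional $K$-bimodules form
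an abelian rigid monoidal category, in which $\End(\mathbf1)=K$. We shall reduce
this algebra to $k$ by requiring objects to commute with a fixed
infinite-dimensional bimodule. The point is to keep an endomorphism which
obstructs flatness.

The idea of working with an infinite-dimensional space, and with an operator
whose partial transposes are invertible, comes from Skryabin \cite{Sk}. He used
it to construct Hopf algebras that are not flat over a finite-dimensional Hopf
subalgebra. Our operator is explicit. Its shape resembles the shift
representation of quantum $SU(2)$ \cite{Wo}.

Let $A:=k[x]/(x^p)$, and let $\int g$ be the coefficient of $x^{p-1}$ in
$g\in A$. The form $\langle g,h\rangle:=\int g(-x)h(x)$ is symmetric and
non-degenerate. Write $\top$ for transposition with respect to this form. On
$\End_k(A\ot_kV)=\End_k(A)\ot_k\End_k(V)$, the same symbol means transposition
in the first factor. Define four operators on $A\ot_kA=k[x,y]/(x^p,y^p)$:
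\begin{align*}
\lambda g&=g(x+y,y), & e g&=\textstyle\big(\int g(x,-x)\big)\,(x+y)^{p-1},\\
\pi g&=g(y,x), & \theta g&=\textstyle\big(\int g(0,x)\big)\,x^{p-1}.
\end{align*}
The letters $x$ and $y$ also denote the multiplication operators.

\begin{lem}\label{ops} These operators satisfy
\begin{gather*}
\lambda^\top=\lambda,\quad(\lambda^{-1})^\top=\lambda^{-1},\quad
\theta^\top=\theta,\quad\pi^\top=e,\quad e\lambda=\lambda\theta,\\
e(x+y)=(x+y)e=e^2=0,\qquad\theta x=x\theta=\theta^2=0.
\end{gather*}
\end{lem}
\begin{proof} Let $\partial=d/dx$. We have $x^\top=-x$. Since
$\int\partial g=0$, we also have $\partial^\top=\partial$. The first two
equations follow from Taylor's formula
$\lambda^{\pm1}=\sum_{i<p}(\pm y)^i\partial^i/i!$. The third holds because
$\theta$ is the tensor product of $x^{p-1}$ with an operator on the second
factor.

Next, $(x+y)^{p-1}=\sum_i(-1)^ix^{p-1-i}y^i$. Pairing $g\in A$ with the first
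factor of this element gives $g(y)$. For $h,w\in A$ we have
$e(h\ot w)=\langle w,h\rangle(x+y)^{p-1}$. So pairing $g$ with the first factor
of $e(h\ot w)$ gives $\langle w,h\rangle g$. Pairing the first factor of
$\pi(g\ot w)$ with $h$ gives the same result. Thus $\pi^\top=e$.

Both $e\lambda g$ and $\lambda\theta g$ equal
$\big(\int g(0,x)\big)(x+y)^{p-1}$, as $(-1)^{p-1}=1$ in $k$. The second line is
immediate from $x^p=(x+y)^p=0$.
\end{proof}

Let $W:=\bigoplus_{n\geq0}k[y]/(y^p)$. Let $\nu$ be the operator on $W$ which is
$y$ on the summand with $n=0$ and zero on the others. We write elements of
$A\ot_kW$ as sequences $g=(g_0,g_1,\dots)$ in $A\ot_kA$, almost all zero, and
put
\begin{align*}
ag&=(0,\lambda^{-1}g_0,g_1,g_2,\dots),&
cg&=(\pi g_0,\theta g_1,\theta g_2,\dots),\\
bg&=(\lambda g_1,g_2,g_3,\dots),&
dg&=(eg_0,\theta g_1,\theta g_2,\dots).
\end{align*}
Let $M=M_1\oplus M_2$, with $M_1=M_2=A$. It carries the operators
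$\varphi=\diag(x,0)$ and $\psi=\diag(0,x)$, and the non-degenerate form
$$\omega\big((g,g'),(h,h')\big):=\langle g,h'\rangle-\langle g',h\rangle.$$
Define $\xi^\dagger$ by $\omega(\xi m,m')=\omega(m,\xi^\dagger m')$. Applied to
the first factor of $\End_k(M)\ot_k\End_k(W)$, this operation reads
$$\begin{pmatrix}\xi_{11}&\xi_{12}\\ \xi_{21}&\xi_{22}\end{pmatrix}^{\dagger}=
\begin{pmatrix}\xi_{22}^\top&-\xi_{12}^\top\\
-\xi_{21}^\top&\xi_{11}^\top\end{pmatrix}.$$

\begin{lem}\label{u} The operator $u:=\begin{pmatrix}a&c\\-d&b\end{pmatrix}$ on
$M\ot_kW$ satisfies
$$u^\dagger u=uu^\dagger=1,\qquad u(\varphi+\nu)=\varphi u,\qquad
u\psi=(\psi+\nu)u.$$
\end{lem}
\begin{proof} By Lemma \ref{ops} we have $a^\top=a$, $b^\top=b$, $c^\top=d$ and
$d^\top=c$. So $u^\dagger=\begin{pmatrix}b&-d\\c&a\end{pmatrix}$. The same lemma
gives
$$ba=1,\quad ab+c^2=1,\quad d^2=0,\quad ca=ad,\quad bc=db,$$
where the last two equations come from $e\lambda=\lambda\theta$. Multiplying the
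matrices, we get $u^\dagger u=uu^\dagger=1$. Written entry by entry, the two
remaining assertions are
\begin{gather*}
a(x+\nu)=xa,\quad c\nu=xc,\quad d(x+\nu)=0,\quad b\nu=0,\\
\nu a=0,\quad cx=\nu c,\quad(x+\nu)d=0,\quad bx=(x+\nu)b.
\end{gather*}
They follow from $\lambda x=(x+y)\lambda$, $\pi x=y\pi$, $\pi y=x\pi$ and the
second line of Lemma \ref{ops}.
\end{proof}

We now pass to bimodules. Let $\cN$ be the category of $k$-vector spaces $V$
with an operator $\nu_V$ such that $\nu_V^p=0$. It is monoidal, with
$\nu_{V\ot V'}=\nu_V\ot1+1\ot\nu_{V'}$. Let $\Phi(V)$ be the right $K$-module
$V\ot_kK$, on which $\alpha$ acts from the left as $\nu_V\ot1+1\ot\alpha$. This
is a $K$-bimodule. The isomorphisms
$$\Phi(V)\ot_K\Phi(V')\to\Phi(V\ot_kV'),\qquad
(v\ot1)\ot(v'\ot z)\mapsto v\ot v'\ot z,$$
make $\Phi:\cN\to K\Bimod$ a monoidal functor. We regard $W$ and $M$ as objects
of $\cN$, with $\nu_W=\nu$ and $\nu_M=\varphi+\psi$. Put $T:=\Phi(W)$.

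Let $\cD$ be the category of pairs $(Y,v)$, where $Y$ is a finite-dimensional
$K$-bimodule and $v:Y\ot_KT\to T\ot_KY$ is a bimodule isomorphism. Its morphisms
are the bimodule maps compatible with the maps $v$. Since $\ot_K$ is exact,
$\cD$ is abelian and the forgetful functor is exact. Both are monoidal, with
$$(Y,v)\ot(Y',v')=\big(Y\ot_KY',\,(v\ot\id)(\id\ot v')\big).$$
Let $\cC\subset\cD$ be the full subcategory of objects for which all iterated
left duals and all iterated right duals exist. Let $\fF:\cC\to K\Bimod$ be the
forgetful functor.

\begin{lem}\label{category} $\cC$ is a locally finite tensor category over $k$,
and $\fF$ is a fiber functor. There is an object $X\in\cC$ with $\fF(X)=\Phi(M)$
such that
$$f:=\varphi\ot1+1\ot\alpha$$
is an endomorphism of $X$ in $\cC$.
\end{lem}
\begin{proof} For $(Y,v)\in\cD$, let $v^\sharp:Y^*\ot_KT\to T\ot_KY^*$ be the
unique bimodule map with
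$$(\id_T\ot\ev)(v^\sharp\ot\id_Y)=(\ev\ot\id_T)(\id_{Y^*}\ot v^{-1}).$$
This equation says that $\ev$ is compatible with $v$ and $v^\sharp$. By the
zigzag identities, $\db$ is then compatible with them too. Hence $(Y,v)$ has a
left dual if and only if $v^\sharp$ is bijective, and that dual is
$(Y^*,v^\sharp)$.

The map $v^\sharp$ is natural in $(Y,v)$, and its source and target are exact
functors of $Y$. Let $g$ be a morphism between objects having left duals. By the
five lemma, $\Ker g$ and $\Coker g$ have left duals, namely $\Coker g^*$ and
$\Ker g^*$. The same argument applies to right duals. By induction, $\cC$ is
closed under kernels and cokernels. It is also closed under finite direct sums,
tensor products and duals. So it is abelian and rigid, and it is evidently
locally finite.

The algebra $\End(\mathbf1)$ consists of the elements of $K$ whose left and
right actions on $T$ agree. It is a subfield containing $k$. It does not contain
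$\alpha$, since $\nu\neq0$. As $[K:k]=p$, it equals $k$.

Write $u=\sum_i\xi_i\ot\beta_i$, with $\xi_i\in\End_k(M)$ and
$\beta_i\in\End_k(W)$. By Lemma \ref{u}, the map
$$\tilde u:M\ot_kW\to W\ot_kM,\qquad m\ot w\mapsto\sum_i\beta_iw\ot\xi_im,$$
is an isomorphism in $\cN$. Put $X:=(\Phi(M),\Phi(\tilde u))$. Since
$\nu_M^\dagger=-\nu_M$, the form $\omega$ makes $M$ its own left dual in $\cN$.
So $\Phi(\omega)$ identifies $\Phi(M)^*$ with $\Phi(M)$. The equation
$u^\dagger u=1$ gives
$$\sum_{i,j}\omega(\xi_im,\xi_jm')\,\beta_i\beta_jw=\omega(m,m')\,w,$$
which says that $\Phi(\tilde u)^\sharp=\Phi(\tilde u)$. Thus $X$ is its own left
dual, hence also its own right dual, and $X\in\cC$.

Finally, $f$ is a bimodule map. On $\Phi(M)\ot_KT=M\ot_kW\ot_kK$, the map
$f\ot\id_T$ is $\varphi+\nu+\alpha$, because $\alpha$ acts on $T$ from the left
as $\nu+\alpha$. On $T\ot_K\Phi(M)=W\ot_kM\ot_kK$, the map $\id_T\ot f$ is
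$\varphi+\alpha$. By Lemma \ref{u}, $\Phi(\tilde u)$ intertwines the two.
\end{proof}

Note that $f^p=\alpha^p$, so that $k[f]\cong K$. The bimodule decomposition
$\fF(X)=\Phi(M_1)\oplus\Phi(M_2)$ is preserved by $f$, and on $\Phi(M_2)$ the
map $f$ is right multiplication by $\alpha$.

\begin{thm}\label{imperfect} Over every imperfect field $k$ there is a Hopf
algebroid $H$, whose base is a finite field extension $K$ of $k$, which
satisfies conditions {\rm(i)--(iii)} of Theorem \ref{main} but is not flat over
$K\ot_kK$.\end{thm}
\begin{proof} Take $H=\Coend(\fF)$, with $\fF$ as in Lemma \ref{category}.
Conditions (i)--(iii) hold by Theorem \ref{main}. Regard $X$ as a comodule, and
consider the isomorphism
$$\Gamma_X:B\ot_KX\longrightarrow X\ot_KH=H\ot_{K^e}(X\ot_kK).$$
On either side, let $\eta$ be the operator induced by $f$ minus right
multiplication by $\alpha$. As $\Gamma_X$ is natural and right $K$-linear, it
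intertwines the two operators.

On the left-hand side, $\eta$ vanishes on the non-zero direct summand
$B\ot_K\Phi(M_2)$ and preserves its complement $B\ot_K\Phi(M_1)$. Hence
$\Ker\eta\neq\Img\eta^{p-1}$. On the right-hand side, $\eta=\id_H\ot\eta_0$,
where $\eta_0=f\ot1-1\ot\alpha$ is a $K^e$-linear operator on $X\ot_kK$. Now
$X\ot_kK$ is free over $k[f]\ot_kK\cong K[\eta_0]/(\eta_0^p)$, so
$\Ker\eta_0=\Img\eta_0^{p-1}$. Therefore $H\ot_{K^e}-$ is not exact.
\end{proof}

We finish with the questions of \cite[Sections 5 and 6]{CEOP}. The extension of
scalars $\cC_K$ is the category of objects of $\cC$ with a $k$-linear action of
$K$, the tensor product being taken over this action. The Deligne product
$\cC\boxtimes\cC$ is universal for bilinear functors on $\cC\times\cC$ that are
right exact in each variable. Both are abelian monoidal categories with right
exact tensor product. Over a perfect field these constructions always yield
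tensor categories \cite{De90,CEOP}.

\begin{cor}\label{scalars} Over every imperfect field $k$ there is a locally
finite tensor category $\cC$ such that $\cC\boxtimes\cC$ is not rigid, and
$\cC_K$ is not rigid for some finite extension $K$ of $k$.\end{cor}
\begin{proof} Let $\cC$, $X$ and $f$ be as in Lemma \ref{category}. The ring
$S:=K\ot_kK$ is local, and $z:=\alpha\ot1-1\ot\alpha$ is non-zero. Hence a right
$S$-module which has a non-zero direct summand killed by $z$ is not projective.
An $S$-bimodule with such a summand has no left dual. Monoidal functors preserve
duals, so in each case it suffices to find a monoidal functor to $S\Bimod$ which
takes such a value.

For $Y\in\cC_K$, let the second factor of $S$ act on both sides of $\fF(Y)$
through the given action of $K$. This defines a monoidal functor
$\cC_K\to S\Bimod$. Let $\alpha$ act on $X$ by $f$. The image of this object has
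the summand $\Phi(M_2)$, which is killed by $z$ on the right.

By the universal property, $(Y,Y')\mapsto\fF(Y)\ot_k\fF(Y')$ extends to a right
exact monoidal functor $\cC\boxtimes\cC\to S\Bimod$. Consider the cokernel of
$f\boxtimes\id-\id\boxtimes f$ on $X\boxtimes X$. Its image has the direct
summand $P/Pz$, where $P=\Phi(M_2)\ot_k\Phi(M_2)$. This summand is non-zero
because $z$ is nilpotent.
\end{proof}

\end{document}
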